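\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\core}{core}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Tsc}{\mathcal{T}_{\mathrm{scalar}}}
\newcommand{\Ot}{\widetilde{O}(n^{-1/2})}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\eqinf}{\overset{\infty}{=}}
\newcommand{\tod}{\overset{d}{\longrightarrow}}

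\title{A Short Proof of the Tree Approximation\\ for Iterative Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jones and Pesenti analyzed first-order iterations on a Wigner matrix by expanding the iterates in polynomials indexed by graphs, called Fourier diagrams. They proved that the tree diagrams behave like Hermite polynomials in independent Gaussians, that the iteration stays within $\Ot$ of its restriction to trees in every coordinate, and that a state evolution formula follows. We give a simpler proof of these three results, with the same hypotheses and error bounds.

A single count shows that every joint moment of diagrams is a polynomial in $\eps=n^{-1/2}$, with constant term given by Wick's formula. The same polynomial is valid at $-\eps$, so a mean square that tends to zero must have a double root at $\eps=0$. By hypercontractivity, every polynomial identity among the Gaussian limits then holds at finite $n$ up to $\Ot$. No error term has to be followed through the iteration.
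\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{general first-order method} (GFOM) \cite{CMW20} is an algorithm that accesses a symmetric matrix $A\in\R^{n\times n}$ through matrix-vector products. In this paper it starts from $x_0=\vec 1$, and each step has one of two forms:
\begin{enumerate}
\item a linear step, $x_{t+1}=Ax_t$;
\item a nonlinear step, $x_{t+1}=f_t(x_t,\dots,x_0)$, where $f_t$ is a fixed polynomial acting on each coordinate separately.
\end{enumerate}
When $A$ is a large random matrix, one would like to describe a coordinate of $x_t$ by a random variable $X_t$ that does not depend on $n$. Such a description is called a \emph{state evolution} formula.

Jones and Pesenti \cite{JP24} obtained a particularly explicit one. For a connected rooted multigraph $\al$, they consider the \emph{Fourier diagram} $Z_\al\in\R^n$,
\begin{equation}\label{eq:Z}
Z_{\al,i}=\sum_{\substack{\ph:V(\al)\to[n]\text{ injective}\\ \ph(\mathrm{root})=i}}\ \prod_{\{u,v\}\in E(\al)}A_{\ph(u)\ph(v)}\,.
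\end{equation}
Each iterate is a linear combination of these vectors. They show that only the trees matter as $n\to\infty$, and that on trees the algorithm follows a simple Gaussian recursion.

Much of their proof is devoted to error terms. It assigns a combinatorial order to each diagram, bounds all moments in terms of this order, and checks that each algorithmic operation keeps negligible diagrams negligible. An extra type of edge is introduced in order to delete double edges, and the theory is set up a second time for unrooted diagrams. Gaussianity, the Hermite identities, factorization over components, and independence are then established by four separate arguments. Could the error bounds instead be a consequence of the limit itself?

\subsection{Our contributions}

We show that they are, and obtain new proofs of the three main theorems of \cite{JP24}. Throughout, $A$ is a Wigner matrix with subgaussian entries (Assumption~\ref{ass:A}), and the diagrams and the number of steps do not depend on $n$.

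\paragraph{The theorems.}
The limits $Z^\infty_{\al,i}$ below are those of Definition~\ref{def:limit}. Trees whose root has degree one become independent Gaussians, and other trees become Hermite polynomials in their branches. Hanging trees of double edges are ignored, and all remaining diagrams become zero.

\begin{theorem}[Classification; see Theorems~\ref{thm:moments} and~\ref{thm:class}]\label{thm:1}
For connected rooted diagrams $\al_1,\dots,\al_k$ and indices $i_1,\dots,i_k\in[n]$, not necessarily distinct,
\[
\E\prod_{j=1}^kZ_{\al_j,i_j}=\E\prod_{j=1}^kZ^\infty_{\al_j,i_j}+O(n^{-1/2})\,.
\]
After normalization, the same holds for disconnected and unrooted diagrams.
\end{theorem}

\begin{theorem}[Tree approximation; see Theorem~\ref{thm:tree}]\label{thm:2}
The state $x_t$ of a GFOM and its tree approximation $\widehat x_t$ satisfy $\|x_t-\widehat x_t\|_\infty=\Ot$ with high probability.
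\end{theorem}

\begin{theorem}[State evolution; see Theorem~\ref{thm:se}]\label{thm:3}
The trajectories $(x_{0,i},\dots,x_{t,i})$, $i\in[n]$, are asymptotically independent, and each converges in distribution to the asymptotic state $(X_0,\dots,X_t)$. With high probability, $\frac1n\sum_ix_{t,i}=\E X_t+\Ot$.
\end{theorem}

\paragraph{The method.}
Write $A=\eps W$ with $\eps=n^{-1/2}$. Counting trees of double edges shows that the left side of Theorem~\ref{thm:1} is \emph{exactly} a polynomial in $\eps$, and identifies its constant term. This is the only moment computation that we need.

Now let $F$ be a polynomial in the diagrams which vanishes when each diagram is replaced by its limit. Then $\E F^2=P(\eps)$ for a polynomial with $P(0)=0$. By itself, this would only bound $F$ at the scale $n^{-1/4}$. However, the count uses nothing about $\eps$ except $\eps^2=1/n$, so $P(-\eps)$ is also the mean of a square. Hence $P$ has no linear term and $\E F^2=O(1/n)$. Hypercontractivity gives the following.

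\begin{quote}
\textbf{Transfer principle} (Lemma~\ref{lem:transfer}). \emph{A polynomial identity that holds for the limits of the diagrams holds for the diagrams themselves up to $\Ot$, with high probability.}
\end{quote}

The Hermite identities, the tree approximation, and the concentration of averages are all instances of this principle. For the tree approximation, we check that $x_t$ and $\widehat x_t$ have the same limit and apply the principle once, at time $t$.

\subsection{Related work}

\paragraph{Comparison with prior work.}
The theorems, the limiting objects, and the exact rules for multiplying diagrams come from \cite{JP24}, although we use no result of that paper as an input. The first half of our moment computation is Wigner's count of double trees \cite{Wig55}, in the form for general graphs that appears in Male's theory of traffics \cite{Mal11}. The second half extends to arbitrary diagrams the pairing argument by which \cite{JP24} prove independence of the Gaussian ones. Our contribution is the transfer principle, and the observation that it lets this one computation replace the rest of the proof. We do not revisit the applications to the cavity method in \cite{JP24}, or the separate result there on polynomially many steps of power iteration.

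The closest later work is by Gorini, Jones, Kunisky, and Pesenti \cite{GJKP26}, who use traffics and Wick calculus to classify diagrams for a much wider class of matrices. We borrow the word ``treelike'' from them. Their classification is a limit theorem for a uniformly sampled coordinate, whereas Theorem~\ref{thm:2} requires a rate in all coordinates at once.

\paragraph{Other proofs of state evolution.}
State evolution has been proved by Gaussian conditioning \cite{Bol14,BM11,CMW20}, by moments of tree expansions \cite{BLM15}, by leaving out coordinates \cite{Han24}, and by the dynamical cavity method \cite{DGPZ26}. Several of these proofs allow nonlinearities that are not polynomials. They describe the law of the iterates rather than the Fourier diagrams. Tree-indexed polynomials are also central to the work of Montanari and Wein \cite{MW22} on low-degree estimation.

\paragraph{Polynomials in random matrices.}
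Gaussian and Hermite limits for unrooted graph polynomials go back at least to Janson and Nowicki \cite{JN91}. Treating a moment as a polynomial in the inverse dimension, and giving a meaning to its values at negative arguments, is part of the polynomial method of Chen, Garza-Vargas, and van Handel \cite{CGvH24}. For them, the negative arguments for the GOE describe the symplectic ensemble. For us, they come from a change of sign.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the model and two standard facts, and Section~\ref{sec:diagrams} defines the limiting objects. Section~\ref{sec:analysis} contains the proofs of Theorems~\ref{thm:1}--\ref{thm:3}. Appendix~\ref{app:standard} proves the two standard facts. Appendix~\ref{app:eqinf}, which is not needed for the theorems above, translates our conclusions into the combinatorial notation $\eqinf$ of \cite{JP24}.

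\section{Preliminaries}\label{sec:prelim}

For a real random variable $F$, let $\|F\|_q=(\E|F|^q)^{1/q}$. It is \emph{subgaussian} if $\|F\|_q=O(\sqrt q)$.

\begin{assumption}[Wigner matrix]\label{ass:A}
Fix subgaussian laws $\mu$ and $\mu_0$, where $\mu$ has mean $0$ and variance $1$. The symmetric $n\times n$ matrix $W$ has independent entries $W_{ij}\sim\mu$ for $i<j$ and $W_{ii}\sim\mu_0$. We set $A=\eps W$, where $\eps=n^{-1/2}$ unless stated otherwise.
\end{assumption}

``Fixed'' means independent of $n$. We say that $F=\Ot$ \emph{with high probability} if, for some fixed $C$, the bound $|F|\le(\log n)^Cn^{-1/2}$ fails with probability $n^{-\omega(1)}$. A family of random variables or vectors is \emph{asymptotically independent} if its mixed moments of each fixed order factor over the members of the family, up to an error that tends to $0$ uniformly.

Let $h_d(\,\cdot\,;s^2)$ be the monic Hermite polynomial of degree $d$ for $\mathcal N(0,s^2)$. Let $g_1,\dots,g_m$ be chosen from a family of independent centered Gaussians, with the variable $g$ chosen $d_g$ times. Their \emph{Wick product} is
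\[
\wick{g_1\cdots g_m}=\prod_gh_{d_g}(g;\E g^2)\,.
\]
The Wick products form an orthogonal basis of the polynomials in the family. The empty one equals $1$, and the others have mean zero.

\begin{lemma}[Wick's formula {\cite[Theorems 3.12 and 3.15]{Jan97}}]\label{lem:wick}
If $B_1,\dots,B_k$ partition $[m]$, then
\[
\prod_{j=1}^k\wick{\prod_{a\in B_j}g_a}\;=\;\sum_M\ \prod_{\{a,b\}\in M}\E[g_ag_b]\ \ \wick{\prod_{a\text{ unmatched}}g_a}\;,
\]
where $M$ ranges over the partial matchings of $[m]$ with no pair inside any one $B_j$. Taking expectations leaves only the perfect matchings.
\end{lemma}

\begin{lemma}[Hypercontractivity]\label{lem:hyper}
For each $d$ there is $C=C(d,\mu,\mu_0)$ such that $\|F\|_q\le q^C\|F\|_2$ for all $q\ge2$, all $n$, and all polynomials $F$ of degree at most $d$ in the entries of $W$.
\end{lemma}

\section{The Diagrams and Their Limits}\label{sec:diagrams}

We begin with an example, then define the limit of a diagram (Section~\ref{sec:defs}) and the limit of an algorithm (Section~\ref{sec:dynamic}).

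\subsection{Example of a moment polynomial}

The diagram with one edge is $Z=\sum_{j\ne i}A_{ij}$. If $m_k$ denotes the $k$-th moment of $\mu$, then
\[
\E Z^2=1-\eps^2,\qquad \E Z^3=m_3\,\eps(1-\eps^2),\qquad \E Z^4=3(1-\eps^2)(1-2\eps^2)+m_4\,\eps^2(1-\eps^2)\,.
\]
These formulas hold for both signs $\eps=\pm n^{-1/2}$, and their constant terms are Gaussian moments. The third moment shows that a linear term in $\eps$ can occur in general.

\subsection{Definition of the limits}\label{sec:defs}

A \emph{diagram} is a finite multigraph, with loops allowed and with at most one root. We define $Z_{\al,i}$ by \eqref{eq:Z}. If there is no root, the condition on the root is dropped and the index $i$ plays no role. An edge between distinct vertices is \emph{single} or \emph{double} if its multiplicity is $1$ or $2$. A \emph{double tree} is a tree, possibly with one vertex, all of whose edges are double.

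\begin{definition}[Normalization]
A component without a root is \emph{floating}. Its \emph{weight} is $1$ if it has a single edge, and $2$ otherwise.\footnote{Weight $2$ is needed because, for example, $\sum_{i\neq j}A_{ij}^2$ has order $n$. These weights also occur in \cite[Appendix~B.3]{JP24}.} Let $w(\al)$ be the total weight of the floating components of $\al$, and set
\[
Y_{\al,i}=\eps^{w(\al)}Z_{\al,i}\,.
\]
In particular, $Y_\al=Z_\al$ when $\al$ is connected and rooted.
\end{definition}

\begin{definition}[Treelike diagrams]
The \emph{core} of $\al$ is the subgraph formed by its single edges and its root, if any. We call $\al$ \emph{treelike} if each component is a tree with single and double edges, and meets the core in a connected or empty subgraph.
\end{definition}

Thus a treelike diagram is a forest together with some double trees, which either hang from the forest or float.

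Consider a forest, possibly with multiple edges, that has at most one root in each component. A \emph{branch} is the subgraph spanned by a root, one of its children, and all descendants of that child. The \emph{parts} of the forest are its branches and its floating components. Let $\calT$ be the set of rooted trees, $\calS\subseteq\calT$ those whose root has degree one, and $\Tsc$ the set of unrooted trees with at least one edge. All of these have single edges and are taken up to isomorphism, and isomorphisms must preserve roots. The parts of the core of a treelike diagram lie in $\calS\cup\Tsc$.

\begin{definition}[Limit of a diagram]\label{def:limit}
Take independent Gaussians $g_{\sigma,i}\sim\mathcal N(0,|\Aut\sigma|)$ for $\sigma\in\calS$ and $i\ge1$, and $g_\tau\sim\mathcal N(0,|\Aut\tau|)$ for $\tau\in\Tsc$. Write $g_{\tau,i}=g_\tau$ for all $i$. Define
\[
Z^\infty_{\al,i}=\wick{\prod_{\text{parts }\pi\text{ of }\core(\al)}g_{\pi,i}}\quad\text{if $\al$ is treelike,}\qquad Z^\infty_{\al,i}=0\quad\text{otherwise.}
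\]
\end{definition}

\subsection{The asymptotic state}\label{sec:dynamic}

Abbreviate $Z^\infty_\al=Z^\infty_{\al,1}$. The variables $(Z^\infty_\tau)_{\tau\in\calT}$ are a basis of the algebra $\Omega$ of polynomials in $(g_{\sigma,1})_{\sigma\in\calS}$.

For a rooted diagram $\al$, let $\al^+$ be obtained by joining a new root to the old one by a single edge. This is a bijection from $\calT$ to $\calS$, and we denote its inverse by $\sigma\mapsto\sigma^-$. Define linear maps on $\Omega$ by
\[
(Z_\tau^\infty)^+=Z^\infty_{\tau^+}\,,\qquad
(Z_\tau^\infty)^-=\begin{cases}Z^\infty_{\tau^-}&\text{if }\tau\in\calS\,,\\0&\text{if }\tau\in\calT\setminus\calS\,.\end{cases}
\]

\begin{definition}[Asymptotic state and tree approximation]\label{def:state}
Given a GFOM, let $X_0=1$. Let $X_{t+1}=X_t^++X_t^-$ at a linear step, and $X_{t+1}=f_t(X_t,\dots,X_0)$ at a nonlinear step. We call $X_t\in\Omega$ the \emph{asymptotic state}. If $X_t=\sum_{\tau\in\calT}c_\tau Z^\infty_\tau$, the \emph{tree approximation} is $\widehat x_t=\sum_{\tau\in\calT}c_\tau Z_\tau$.
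\end{definition}

This is the same vector $\widehat x_t$ as in \cite[Appendix~A.2]{JP24}. Indeed, by Lemma~\ref{lem:wick}, trees are multiplied by merging their roots and summing over partial matchings of isomorphic branches from different factors, with each matched pair of copies of $\sigma$ replaced by the number $|\Aut\sigma|$. That is the rule used there.

\section{Diagram Analysis from One Moment Formula}\label{sec:analysis}

The argument has three stages.
\begin{itemize}
\item In Section~\ref{sec:moments}, we compute all joint moments.
\item In Section~\ref{sec:transfer}, we deduce the transfer principle.
\item In Sections~\ref{sec:class}--\ref{sec:se}, we apply it to diagrams, to iterates, and to averages.
\end{itemize}

\subsection{Joint moments of diagrams}\label{sec:moments}

\begin{theorem}[Moment formula]\label{thm:moments}
Fix diagrams $\al_1,\dots,\al_k$ and indices $i_1,\dots,i_k$. There is a polynomial $P$, which depends on the indices only through which of them are equal, such that for all $n\ge\max_ji_j$ and both signs $\eps=\pm n^{-1/2}$,
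\[
\E\prod_{j=1}^kY_{\al_j,i_j}=P(\eps)\,,\qquad\text{and}\qquad P(0)=\E\prod_{j=1}^kZ^\infty_{\al_j,i_j}\,.
\]
\end{theorem}

There are finitely many patterns of equalities among $k$ indices, so this contains Theorem~\ref{thm:1}, with an error that is uniform in the indices.

\begin{proof}
\emph{Step 1: the moment is a polynomial.}
Expand the product using \eqref{eq:Z}, and group the terms according to which vertices receive equal labels. Each group corresponds to a \emph{gluing}: a partition of $\bigsqcup_jV(\al_j)$ in which no block has two vertices of the same $\al_j$, and the roots of $\al_j$ and $\al_l$ share a block if and only if $i_j=i_l$. Contracting the blocks gives a multigraph $G$. Its roots are the blocks that contain a root.

Let $G$ have $r$ roots, $v$ other vertices, and $e$ edges counted with multiplicity, and let $w=\sum_jw(\al_j)$. The group has $(n-r)\cdots(n-r-v+1)$ terms. Since $n=\eps^{-2}$, it contributes
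\begin{equation}\label{eq:contribution}
m_G\;\eps^{\,e+w-2v}\prod_{s=r}^{r+v-1}(1-s\eps^2)\,,
\end{equation}
where $m_G$ is a product of moments of $\mu$ and $\mu_0$. We have $m_G=1$ if every edge of $G$ is double, and $m_G=0$ if $G$ has a single edge. Assume from now on that it has none.

For a component $K$ of $G$, define $r_K,v_K,e_K$ in the same way. Let $w_K$ be the total weight of the floating components of the $\al_j$ that land in $K$. The exponent $e+w-2v$ is the sum over $K$ of
\[
\bigl[e_K-2(v_K+r_K-1)\bigr]+\bigl[w_K+2r_K-2\bigr]\,.
\]
The first bracket is nonnegative because $K$ has a spanning tree and no single edge. It vanishes exactly when $K$ is a double tree. The second is clearly nonnegative if $r_K\ge1$. If $r_K=0$, then $K$ is a union of floating components, so $w_K\ge1$. Equality would make $K$ a copy of one floating component with a single edge, so in fact $w_K\ge2$.

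Therefore \eqref{eq:contribution} is a polynomial in $\eps$. Summing over gluings defines $P$, and $P(0)$ is the number of \emph{tight} gluings: those in which every component $K$ is a double tree with $(r_K,w_K)=(1,0)$ or $(0,2)$.

\medskip
\emph{Step 2: tight gluings are matchings.}
Consider a tight gluing. Each $\al_j$ embeds in $G$, so it is a forest with single and double edges. By the condition on $(r_K,w_K)$, each branch of $\al_j$ lies in a branch of $G$ with the same root, and each floating component of $\al_j$ lies in a floating component of $G$.

Every part $K$ of $G$ is the union of one or two parts of the $\al_j$. For a branch, this is because each branch inside $K$ uses the double edge at the root of $K$. For a floating component, it is because $w_K=2$.
\begin{itemize}
\item If there is one part, it is a double tree, and its non-root vertices are glued to nothing.
\item Suppose there are two, $\beta$ and $\beta'$. Each has a single edge: the root edge in the case of branches, and by the definition of weight $1$ otherwise. Since all edges of $K$ are double, the single edges of $\beta$, and likewise those of $\beta'$, are exactly the edges of $\beta\cap\beta'$. This intersection of two subtrees of the tree $K$ is connected, and it contains the root if there is one. So $\beta$ and $\beta'$ are treelike, and they are glued along an isomorphism of their cores and nowhere else. As they share an edge, they come from different $\al_j$.
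\end{itemize}
In particular, a tight gluing can exist only if every $\al_j$ is treelike. If some $\al_j$ is not, both sides of the formula for $P(0)$ vanish.

Suppose they are all treelike. We have seen that a tight gluing is specified by a perfect matching of the parts of the cores, together with an isomorphism for each pair. Paired parts come from different diagrams, and paired branches have the same root index. Conversely, gluing along any such data doubles every single edge and creates no cycle, and the result is tight. The number of admissible isomorphisms between a part $\pi$ of $\core(\al_j)$ and a part $\pi'$ of $\core(\al_l)$ is $\E[g_{\pi,i_j}g_{\pi',i_l}]$. By Lemma~\ref{lem:wick}, the number of tight gluings is $\E\prod_jZ^\infty_{\al_j,i_j}$.
\end{proof}

\subsection{The transfer principle}\label{sec:transfer}

\begin{definition}[Expressions]
An \emph{expression} $F$ and its \emph{limit} $F^\infty$ are random variables of the form
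\[
F=p(\eps,Y_{\al_1,i_1},\dots,Y_{\al_k,i_k})\,,\qquad F^\infty=p(0,Z^\infty_{\al_1,i_1},\dots,Z^\infty_{\al_k,i_k})\,,
\]
where the real polynomial $p$, the diagrams, and the indices are fixed.
\end{definition}

Applying Theorem~\ref{thm:moments} to each monomial of $p^2$ gives a polynomial $P_F$ such that
\begin{equation}\label{eq:square}
\E F^2=P_F(\eps)\quad\text{for }\eps=\pm n^{-1/2}\,,\qquad P_F(0)=\E(F^\infty)^2\,.
\end{equation}
In particular, if $F=0$ for all large $n$, then $F^\infty=0$. So the limit of an expression does not depend on how it is written, and \emph{the map $F\mapsto F^\infty$ respects sums and products}.

\begin{lemma}[Transfer principle]\label{lem:transfer}
If $F^\infty=0$, then $F=\Ot$ with high probability. This holds simultaneously for all choices of indices in $[n]$ with the same pattern of equalities.
\end{lemma}

\begin{proof}
By \eqref{eq:square}, $P_F(0)=0$, and $P_F$ is nonnegative at points approaching $0$ from both sides. Hence $P_F'(0)=0$ and $\|F\|_2=O(n^{-1/2})$. As $F$ has bounded degree in $W$, Markov's inequality and Lemma~\ref{lem:hyper} give
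\[
\Pr\bigl(|F|>2q^C\|F\|_2\bigr)\le2^{-q}\,.
\]
Take $q=(\log n)^2$. Permuting $[n]$ preserves the law of $W$, so we may take a union bound over the at most $n^k$ choices of indices.
\end{proof}

\subsection{Classification of diagrams}\label{sec:class}

The remaining assertions of the classification theorem now need no combinatorics.

\begin{theorem}[Classification]\label{thm:class}
Under Assumption~\ref{ass:A}, the following hold.
\begin{enumerate}[(i)]
\item If $\al$ is treelike and its core has $d_\pi$ parts isomorphic to $\pi$, then with high probability, for all $i$,
\[
Y_{\al,i}=\prod_{\pi\in\calS\cup\Tsc}h_{d_\pi}(Y_{\pi,i};|\Aut\pi|)+\Ot\,.
\]
If $\al$ is not treelike, then $Y_{\al,i}=\Ot$ in the same sense.
\item If $\al$ has root component $\beta$ and its floating components form $\gamma$, then $Y_{\al,i}=Y_{\beta,i}Y_\gamma+\Ot$ in the same sense.
\item Any fixed expressions satisfy $(F_1,\dots,F_m)\tod(F_1^\infty,\dots,F_m^\infty)$. In particular, $Z_{\sigma,i}\tod\mathcal N(0,|\Aut\sigma|)$ for $\sigma\in\calS$, and $n^{-1/2}Z_\tau\tod\mathcal N(0,|\Aut\tau|)$ for $\tau\in\Tsc$.
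\item The variables $Z_{\sigma,i}$ and $n^{-1/2}Z_\tau$, for $i\in[n]$ and $\sigma\in\calS$, $\tau\in\Tsc$ of bounded size, are asymptotically independent.
\end{enumerate}
\end{theorem}

\begin{proof}
In (i) and (ii), the two sides have the same limit by Definition~\ref{def:limit}, so Lemma~\ref{lem:transfer} applies. Part (iv) follows from Theorem~\ref{thm:moments}, because the limits are independent.

For (iii), write $F_a^\infty=Q_a(g)$, where $Q_a$ is a polynomial and $g$ is a finite list of the Gaussians $g_{\pi,i}$. Let $y$ be the corresponding list of the $Y_{\pi,i}$. The moments of $y$ converge to those of the Gaussian vector $g$, so $y\tod g$. By Lemma~\ref{lem:transfer}, each $F_a-Q_a(y)$ tends to $0$ in probability. The continuous mapping theorem and Slutsky's lemma finish the proof.
\end{proof}

\begin{remark}
We apply the method of moments only to a Gaussian vector. It cannot be applied directly to a general $F^\infty$, since the cube of a Gaussian is not determined by its moments \cite{Ber88}.
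\end{remark}

\subsection{Tree approximation}\label{sec:tree}

A \emph{diagram vector} is a finite sum $x=\sum_\al c_\al Z_\al$ over connected rooted diagrams, with fixed coefficients. Let $x^\infty=\sum_\al c_\al Z_\al^\infty\in\Omega$ be the limit of its first coordinate. A coordinatewise product of diagram vectors is a diagram vector, because $Z_{\al,i}Z_{\beta,i}$ is the sum of $Z_{G,i}$ over the gluings $G$ of $\al$ and $\beta$. We already know that limits respect such products, so only the linear step is left.

\begin{lemma}\label{lem:linear}
If $x$ is a diagram vector, then so is $Ax$, and $(Ax)^\infty=(x^\infty)^++(x^\infty)^-$.
\end{lemma}

\begin{proof}
By linearity, take $x=Z_\al$, and let $o$ be the root of $\al$. In the sum defining $(AZ_\al)_i$, the label $i$ is given either to no vertex of $\al$ or to exactly one. Thus
\[
AZ_\al=Z_{\al^+}+\sum_{u\in V(\al)}Z_{\al_u}\,,
\]
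where $\al_u$ is obtained by adding an edge $\{o,u\}$ and moving the root to $u$. The diagram $\al^+$ is treelike if and only if $\al$ is, and its core is $\core(\al)^+$. So the first term has limit $(Z_\al^\infty)^+$.

Suppose that $\al_u$ is treelike. Since $\al$ is connected, $\{o,u\}$ must be a single edge of $\al$ that has become double. The core of $\al_u$ is connected and contains $u$, so all edges on $o$'s side of this edge are double. Hence $\al$ is treelike, $\core(\al)\in\calS$, and $u$ is the child of $o$ in the core. Conversely, under these conditions $\al_u$ is treelike with core $\core(\al)^-$. So the sum over $u$ has limit $(Z_\al^\infty)^-$.
\end{proof}

\begin{theorem}[Tree approximation]\label{thm:tree}
For fixed $t$, the state $x_t$ of a GFOM is a diagram vector with $x_t^\infty=X_t$, and $\|x_t-\widehat x_t\|_\infty=\Ot$ with high probability.
\end{theorem}

\begin{proof}
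The vector $x_0=\vec1$ is the diagram with one vertex, and its limit is $1$. The first claim follows by induction, using Lemma~\ref{lem:linear} at linear steps and the fact that limits respect sums and products at nonlinear steps. By definition, $\widehat x_t^{\,\infty}=X_t$ as well. Apply Lemma~\ref{lem:transfer} to $x_{t,i}-\widehat x_{t,i}$.
\end{proof}

\subsection{State evolution}\label{sec:se}

\begin{theorem}[State evolution]\label{thm:se}
Fix a GFOM and a time $t$, and let $X_0,\dots,X_t$ be given by the recursion of Definition~\ref{def:state}.
\begin{enumerate}[(i)]
\item For each $i$, $(x_{0,i},\dots,x_{t,i})\tod(X_0,\dots,X_t)$. These $n$ trajectories are asymptotically independent.
\item With high probability, $\frac1n\sum_{i=1}^nx_{t,i}=\E X_t+\Ot$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:tree}, the limit of the $i$-th trajectory is $(X_0,\dots,X_t)$ with each $g_{\sigma,1}$ replaced by $g_{\sigma,i}$. These are independent copies of $(X_0,\dots,X_t)$. Theorem~\ref{thm:class}(iii) gives convergence in distribution, and Theorem~\ref{thm:moments} shows that mixed moments factor up to a uniform error $O(n^{-1/2})$.

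For (ii), let $\al$ be connected and rooted, and let $\bar\al$ be the same graph with no vertex marked as the root. Then
\[
\frac1n\sum_{i=1}^nZ_{\al,i}=\eps^{2-w(\bar\al)}\,Y_{\bar\al}
\]
is an expression. Its limit is $1$ if $\al$ is a double tree and $0$ otherwise, which is also the value of $\E Z_\al^\infty$. By linearity, $\frac1n\sum_ix_{t,i}-\E X_t$ is an expression with limit $0$, and Lemma~\ref{lem:transfer} applies.
\end{proof}

{\small
\begin{thebibliography}{DGPZ26}
\addcontentsline{toc}{section}{References}

\bibitem[Ber88]{Ber88} C.~Berg. The cube of a normal distribution is indeterminate. \emph{Ann. Probab.} 16, 1988.

\bibitem[BLM15]{BLM15} M.~Bayati, M.~Lelarge, and A.~Montanari. Universality in polytope phase transitions and message passing algorithms. \emph{Ann. Appl. Probab.} 25, 2015.

\bibitem[BM11]{BM11} M.~Bayati and A.~Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inform. Theory} 57, 2011.

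\bibitem[Bol14]{Bol14} E.~Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325, 2014.

\bibitem[CGvH24]{CGvH24} C.-F.~Chen, J.~Garza-Vargas, and R.~van Handel. A new approach to strong convergence II. The classical ensembles. arXiv:2412.00593, 2024.

\bibitem[CMW20]{CMW20} M.~Celentano, A.~Montanari, and Y.~Wu. The estimation error of general first order methods. \emph{COLT}, 2020.

\bibitem[DGPZ26]{DGPZ26} Y.~Dandi, D.~Gamarnik, F.~Pernice, and L.~Zdeborov\'a. Rigorous asymptotics for first-order algorithms through the dynamical cavity method. arXiv:2603.14573, 2026.

\bibitem[GJKP26]{GJKP26} N.~Gorini, C.~Jones, D.~Kunisky, and L.~Pesenti. Universality of first-order methods on random and deterministic matrices. arXiv:2604.11729, 2026.

\bibitem[Han24]{Han24} Q.~Han. Entrywise dynamics and universality of general first order methods. arXiv:2406.19061, 2024.

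\bibitem[Jan97]{Jan97} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem[JN91]{JN91} S.~Janson and K.~Nowicki. The asymptotic distributions of generalized $U$-statistics with applications to random graphs. \emph{Probab. Theory Related Fields} 90, 1991.

\bibitem[JP24]{JP24} C.~Jones and L.~Pesenti. Fourier analysis of iterative algorithms. arXiv:2404.07881, 2024.

\bibitem[Mal11]{Mal11} C.~Male. Traffic distributions and independence: permutation invariant random matrices and the three notions of independence. arXiv:1111.4662, 2011.

\bibitem[MW22]{MW22} A.~Montanari and A.~S.~Wein. Equivalence of approximate message passing and low-degree polynomials in rank-one matrix estimation. arXiv:2212.06996, 2022.

\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[Rio09]{Rio09} E.~Rio. Moment inequalities for sums of dependent random variables under projective conditions. \emph{J. Theoret. Probab.} 22, 2009.

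\bibitem[Wig55]{Wig55} E.~P.~Wigner. Characteristic vectors of bordered matrices with infinite dimensions. \emph{Ann. of Math.} 62, 1955.

\end{thebibliography}
}

\appendix

\section{Proofs of the Standard Facts}\label{app:standard}

Neither fact involves diagrams, and neither proof is new. The second is the usual induction for Bonami's lemma \cite[Chapter~9]{OD14}, combined with a martingale inequality found in \cite{Rio09}.

\begin{proof}[Proof of Lemma~\ref{lem:wick}]
For $B\subseteq[m]$, let $\xi_B=\sum_{a\in B}s_ag_a$ and $H_B=\exp(\xi_B-\frac12\E\xi_B^2)$. By the generating function of the Hermite polynomials, $\wick{\prod_{a\in B}g_a}$ is the coefficient of $\prod_{a\in B}s_a$ in $H_B$, and also in $H_{[m]}$. Compare the coefficients of $s_1\cdots s_m$ in the identity
\[
\prod_jH_{B_j}=\exp\Bigl(\sum_{j<l}\E[\xi_{B_j}\xi_{B_l}]\Bigr)H_{[m]}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hyper}]
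If $U,V\in L^q$ and $\E[V\mid U]=0$, then
\begin{equation}\label{eq:rio}
\|U+V\|_q^2\le\|U\|_q^2+(q-1)\|V\|_q^2\,.
\end{equation}
To see this, assume that $U$ is not identically zero and let $u(s)=\E|U+sV|^q$. By Jensen's inequality, $u$ is positive and is minimized at $s=0$. Since $2/q\le1$, H\"older's inequality gives $(u^{2/q})''\le\frac2qu^{2/q-1}u''\le2(q-1)\|V\|_q^2$. Integrating twice proves \eqref{eq:rio}.

For each of $\mu$ and $\mu_0$, let $p_0=1,p_1,\dots,p_d$ be its orthonormal polynomials, stopping earlier if the support has at most $d$ points. Let $L$ be the larger of the two values of $1+(q-1)\sum_{k\ge1}\|p_k\|_q^2$. Subgaussianity gives $L\le q^{O(1)}$.

We show that $\|F\|_q^2\le L^\ell\|F\|_2^2$ whenever $\deg F\le\ell\le d$, by induction on the number of variables. Constants satisfy this. Otherwise, choose a variable $\xi$ and write $F=\sum_kp_k(\xi)F_k$ almost surely, where $F_k$ is a polynomial of degree at most $\ell-k$ in the other variables. By \eqref{eq:rio}, independence, Cauchy--Schwarz, and the induction hypothesis,
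\begin{align*}
\|F\|_q^2&\le\|F_0\|_q^2+(q-1)\Bigl(\sum_{k\ge1}\|p_k\|_q\|F_k\|_q\Bigr)^2\\
&\le\|F_0\|_q^2+L\sum_{k\ge1}\|F_k\|_q^2\le L^\ell\sum_{k\ge0}\|F_k\|_2^2=L^\ell\|F\|_2^2\,.\qedhere
\end{align*}
\end{proof}

\section{Translation to Combinatorial Negligibility}\label{app:eqinf}

In \cite{JP24}, bounds of the form $\Ot$ are reached through a combinatorial relation $\eqinf$, and the detailed statements of the theorems record that relation too. We recover it here. The spanning tree bound and the deletion identity below are adapted from that paper.

The relation is defined as follows. Diagrams may have \emph{marked} edges, which stand for $A_{ij}^2-\frac1n$. Let $v$ be the number of non-root vertices of $\al$, and $e$ its number of edges, with marked edges counted twice. Let $I$ be the set of non-root vertices that meet no single edge, marked or not. The \emph{order} of $\eps^kZ_\al$, for $k\ge0$, is $v+|I|-e-k$. One writes $F\eqinf F'$ if $F-F'$ is a fixed linear combination of terms of negative order.

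\begin{proposition}
Let $F$ be an expression in which all rooted diagrams carry the same index. If $F^\infty=0$, then $F\eqinf0$. Hence every approximation in Theorems~\ref{thm:class}, \ref{thm:tree}, and~\ref{thm:se} with error $\Ot$ also holds in the sense of $\eqinf$.
\end{proposition}

\begin{proof}
First, $Y_\al$ has order at most $0$, with equality only if $\al$ is treelike. In each component, choose a spanning tree and a base vertex. The base is the root if there is one, and otherwise an endpoint of a single edge if there is one. The bases contribute exactly $w(\al)$ to $v+|I|$. Any other vertex contributes at most the multiplicity of the edge to its parent. If equality holds, there are no further edges, all multiplicities are $1$ or $2$, and a vertex with a double edge to its parent meets no single edge. So $\al$ is treelike.

Second, $Y_\al\eqinf Y_{\core(\al)}$ for treelike $\al$. Let $\al_0$ be obtained by deleting a non-root leaf attached by a double edge, and let $\al'$ be obtained by replacing that double edge with a marked edge. Then
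\[
Y_\al=\bigl(1-|V(\al_0)|\,\eps^2\bigr)Y_{\al_0}+\eps^{w(\al)}Z_{\al'}\,.
\]
The last term has negative order because the leaf is no longer in $I$. The same identity without the last term deletes an isolated floating vertex from any diagram. Repeated deletions lead to the core.

Finally, if $F$ involves a root, multiply it by the rooted one-vertex diagram, which equals $1$, so that all its monomials do. A product of normalized diagrams of total weight $w$ equals $\sum_G\eps^{w-w(G)}Y_G$, summed over gluings. Here $w\ge w(G)$, since a floating component $K$ of $G$ either has $w_K\ge2$ or is a copy of one component of weight $1$. Discarding the terms with a positive power of $\eps$ or with $G$ not treelike, and passing to cores, gives
\[
F\eqinf\sum_\rho b_\rho Y_\rho\qquad\text{and}\qquad F^\infty=\sum_\rho b_\rho Z^\infty_\rho\,.
\]
The sums are over distinct forests, all rooted or all unrooted, and we have suppressed the common index. Their limits are distinct Wick products, so $F^\infty=0$ forces every $b_\rho$ to vanish.
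\end{proof}

\end{document}
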